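\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper, hmargin=3cm, vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\capa}{\operatorname{cap}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Nevai conjecture and the Szeg\H{o} minimum problem.\\ Short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem by which Borichev, Kononova and Sodin
disproved a conjecture of Nevai. Their $L^p$-estimates are replaced by one
pointwise inequality, which also gives a stronger conclusion. Separately, we
simplify the proofs of three other results of their paper.
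\end{abstract}

\section{Introduction}

This note deals with the quantity
\[
e_n(\rho)=\min\bigl\{\|P\|_{L^2(\rho)}\colon
P \text{ is a monic polynomial of degree } n\bigr\},
\]
where $\rho$ is a finite positive measure on the unit circle $\bT$.

Our main purpose is to give a simple proof of the theorem of Borichev, Kononova
and Sodin~\cite[Theorem~4]{BKS2} that refutes the Nevai conjecture
(Theorem~\ref{thm:main} below). The whole proof is in Section~\ref{sec:main},
and it quotes no other result. We follow it with an explicit counterexample in
which both the density and the multiplier are bounded
(Theorem~\ref{thm:bounded}).

The last two sections are independent of this material and of each other.
They treat the two other long arguments of~\cite{BKS2}: an upper bound for
discrete measures (Theorem~\ref{thm:discrete}), and the capacity condition for
super-exponential decay of $e_n$ (Theorem~\ref{thm:cap}).

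Throughout, $m$ is the Lebesgue probability measure on $\bT$. If $m(E)>0$, then
$m_E=m(E)^{-1}\one_E\, m$ is its normalized restriction to $E$. We write
$A\lesssim B$ when $A/B$ is bounded by a numerical constant. Results
of~\cite{BKS1,BKS2} are numbered as in the arXiv versions.

\section{Invariant sets and the Nevai conjecture}

\subsection{Failure of the relative Szeg\H{o} asymptotics}

Szeg\H{o}'s theorem says that, for $\mu=m$,
\begin{equation}\label{eq:Nevai}
\lim_{n\to\infty}\frac{e_n(w\mu)}{e_n(\mu)}
=\exp\Bigl(\frac12\int_\bT\log w\dd m\Bigr)
\end{equation}
whenever $w\in L^1(\mu)$ is positive and $\log w\in L^1(m)$. Nevai conjectured
the same for every $\mu$ whose density $\mu'={\rm d}\mu/{\rm d}m$ is positive
a.e. For sufficiently regular $w$ this is true, by work of Nevai, Rakhmanov,
and M\'at\'e--Nevai--Totik; see~\cite[Section~2.2]{BKS2}
and~\cite[Sections~2.9, 9.4, 9.10]{Simon} for the history. In general it is false.

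\begin{theorem}\label{thm:main}
Let $\mu$ be a finite absolutely continuous measure on $\bT$ with $\mu'>0$
a.e., and let $(\eps_n)$ be positive numbers tending to zero. Then there is a
function $w\ge1$ such that $w\mu$ is a finite measure,
$\log w\in L^p(m)$ for all $p<\infty$, and
\[
e_n(w\mu)/\eps_n\to\infty,\qquad n\to\infty.
\]
Moreover, $\sqrt w\in L^1(m)$.
\end{theorem}

If $\int_\bT\log\mu'\dd m=-\infty$, then $e_n(\mu)\to0$ by Szeg\H{o}'s theorem,
and the choice $\eps_n=e_n(\mu)$ contradicts~\eqref{eq:Nevai}.

The only earlier proof known to us is the original one, and we keep its basic
idea: one adds to $\mu$ measures that live on thin sets and are invariant under
rotations of high order. Most of the work in~\cite{BKS2} goes into showing that
$\log w\in L^p(m)$. For this, the density is truncated, an auxiliary weight is
introduced, and the sizes of the thin sets are tuned so that two series
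converge for every $p$; one of these series comes from sorting the points by
the last set that contains them.

None of these steps is needed. We place the added density $g$ on a set over
which $1/\mu'$ is integrable. Then $w-1=g/\mu'$ is a product of two integrable
functions, so its square root is integrable, however high the peaks of $g$ are
and however they overlap. The lower bound for $e_n$ uses one invariant set at
a time, so the dyadic limit-invariant measures of~\cite{BKS2} are not needed
either.

\medskip
The ratio in~\eqref{eq:Nevai} may also tend to zero. With $p=1$, the next
statement is~\cite[Theorem~5]{BKS2}.

\begin{theorem}\label{thm:bounded}
There are an absolutely continuous measure $\mu$ with $0<\mu'<1$ a.e., and a
function $w$ with $0<w\le1$ a.e., such that $\log w\in L^p(m)$ for all
$p<\infty$, and $e_n(w\mu)/e_n(\mu)\to0$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

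Write $f=\mu'$; we may assume that $0<f<\infty$ everywhere. Fix positive
integers $N_0<N_1<\ldots$ such that $\eps_n\le2^{-k}$ for $n\ge N_{k-1}$.

For $k\ge1$, let $\la$ run over the $N_k$-th roots of unity. The function
$\sum_\la 1/f(\la t)$ is finite, hence bounded on some set of positive measure.
Its integral over a small enough part $X_k$ of that set, with $m(X_k)>0$, is
at most $2^{-k}$. Thus the set $E_k=\bigcup_\la\la X_k$ is invariant under the
rotation by $2\pi/N_k$, and $\int_{E_k}f^{-1}\dd m\le2^{-k}$. Put
\[
E=\bigcup_{k\ge1}E_k,\qquad
g=\sum_{k\ge1}2^{-k}\,\frac{\one_{E_k}}{m(E_k)},\qquad
w=1+\frac gf\,.
\]

The functions $g$ and $\one_E/f$ are integrable, and $g$ vanishes off $E$.
Therefore the measure $w\mu=\mu+g\,m$ is finite, and
\[
\sqrt w\le1+\sqrt{g\cdot\one_E/f}\le1+g+\one_E/f\in L^1(m).
\]
Since $(\log x)^p\le C(p)\sqrt x$ for $x\ge1$, we get $\log w\in L^p(m)$ for
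all $p<\infty$.

Now let $N_{k-1}\le n<N_k$. By invariance, the integral $\int_{E_k}t^j\dd m$
does not change when multiplied by $e^{2\pi{\rm i}j/N_k}$, so it vanishes for
$0<|j|\le n$. Hence $1,t,\ldots,t^n$ are orthonormal in $L^2(m_{E_k})$, and
every monic polynomial of degree $n$ has norm at least $1$ there. As
$w\mu\ge2^{-k}m_{E_k}$, we obtain $e_n(w\mu)^2\ge2^{-k}\ge\eps_n$. Thus
$e_n(w\mu)/\eps_n\ge\eps_n^{-1/2}$ for all $n\ge N_0$, and the theorem follows.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:bounded}}

In place of the multi-scale density of~\cite{BKS2}, we take a weight with a
single deep zero and raise it on a thin set. Let
\[
f(t)=e^{-|1-t|^{-2}},\qquad
E_N=\bigl\{t\in\bT\colon|\arg(-t^N)|\le\tfrac\pi2\,e^{-N^{1/4}}\bigr\},\qquad
E=\bigcup_{N\ge1}E_N.
\]
On $E$ set $\mu'=\frac12$ and $w=f$. Off $E$ set $\mu'=\frac12f$ and $w=1$.
Then $w\mu=\frac12f\,m$.

We have $m(E_N)=\frac12e^{-N^{1/4}}$, and $1\le|1-t^N|\le N|1-t|$ on $E_N$. So
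\[
\int_\bT|\log w|^p\dd m\le\sum_{N\ge1}N^{2p}e^{-N^{1/4}}<\infty.
\]
The set $E_{n+1}$ is invariant under the rotation by $2\pi/(n+1)$. As in the
previous proof, this gives
\begin{equation}\label{eq:lower}
e_n(\mu)^2\ge\tfrac12\,m(E_{n+1})=\tfrac14\,e^{-(n+1)^{1/4}}.
\end{equation}

To bound $e_n(w\mu)$ we use the Chebyshev polynomials of an arc, as is done
in~\cite{BKS1,BKS2}. Fix $n\ge1$, put $s=\frac13n^{-1/3}$, and define
\[
P_0=2,\qquad P_1=1+z,\qquad P_{j+1}=(1+z)P_j-(1-s^2)zP_{j-1}.
\]
The polynomial $P_n$ is monic of degree $n$. Solving the recurrence at
$t=e^{{\rm i}\theta}$, we find
\[
P_n(t)=u_+^n+u_-^n,\qquad
u_\pm=e^{{\rm i}\theta/2}
\Bigl(\cos\tfrac\theta2\pm\sqrt{s^2-\sin^2\tfrac\theta2}\,\Bigr).
\]
If $|1-t|\ge2s$, then $|u_\pm|^2=1-s^2$. Otherwise, $|u_\pm|\le1+s$ and
$f(t)\le e^{-1/(4s^2)}$. Hence, on all of $\bT$,
\begin{equation}\label{eq:upper}
|P_n|^2f\le4\max\bigl(e^{-ns^2},\,e^{2ns-1/(4s^2)}\bigr)=4e^{-n^{1/3}/9}.
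\end{equation}
Thus $e_n(w\mu)^2\le2e^{-n^{1/3}/9}$, and comparison with~\eqref{eq:lower}
ends the proof. \hfill$\Box$

\medskip\noindent{\bf Remark:}
If the sets $X_k$ in Section~\ref{sec:main} are chosen using $e^{1/f}$ instead
of $1/f$, then every power of $\one_E/f$ is integrable. H\"older's inequality
then gives $w\in L^q(m)$ for all $q<1$ in Theorem~\ref{thm:main}. One cannot
reach $q=1$: for the weight $f$ in~\eqref{eq:upper} and every positive
$w\in L^1(m)$, we have $e_n(wf\,m)^2\le4e^{-n^{1/3}/9}\|w\|_{L^1(m)}$.

\section{An upper bound for discrete measures}

Let $\rho=\sum_{j\ge1}a_j\delta_{\la_j}$ be a probability measure on $\bT$ with
all $a_j>0$, and let $s_k=\sum_{j>k}a_j$.

\begin{theorem}\label{thm:discrete}
For all $k,n\ge1$, we have $e_n(\rho)^2\le8\,s_k^{1-k/n}$.
\end{theorem}

In particular, $e_n(\rho)^2\lesssim s_k$ as soon as $k|\log s_k|\lesssim n$.
This contains~\cite[Theorem~6(ii)]{BKS2}, which assumes
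$k|\log s_k|^{1+1/\gamma}\lesssim n$ with $0<\gamma<1$ (for $s_k>1/e$ the
conclusion is trivial, since $e_n(\rho)\le1$).

As in~\cite{BKS2}, where the approach is credited to Denisov, we look for a
bounded polynomial that is small at $\la_1,\ldots,\la_k$ and not small at the
origin. A Blaschke product takes the place of the outer function used there.
The rapidly decaying kernel is replaced by a classical summation method,
cf.~Babenko~\cite{Bab}.

\subsection{Proof of Theorem~\ref{thm:discrete}}

Since $e_n(\rho)\le1$, we may assume that $s=s_k<\frac18$. Put $r=s^{1/(2n)}$,
\[
B(z)=\prod_{j=1}^k\frac{z-r\la_j}{1-r\bar\la_jz}=\sum_{\ell\ge0}b_\ell z^\ell,
\qquad
P(z)=\sum_{\ell=0}^{n-1}(r^\ell-r^{2n-\ell})\,b_\ell z^\ell.
\]
For $t\in\bT$,
\[
B(rt)-P(t)=r^nt^n\sum_{\ell\ge0}r^{|\ell-n|}\,b_\ell\,t^{\ell-n}.
\]
The last sum is the Poisson integral of the unimodular function
$\zeta^{-n}B(\zeta)$, evaluated at $rt$, so its modulus is at most $1$. The
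function $B(rt)$ is bounded by $1$ and vanishes at $\la_1,\ldots,\la_k$. Hence
$\|P\|_{L^2(\rho)}\le\sqrt s+r^n=2\sqrt s$, while $|P(0)|=(1-s)r^k$. The
polynomial $z^n\overline{P(1/\bar z)}/\overline{P(0)}$ is monic of degree $n$,
and therefore
\[
e_n(\rho)^2\le\frac{4s}{(1-s)^2r^{2k}}\le8\,s^{1-k/n},
\]
as claimed. \hfill$\Box$

\section{Capacity and super-exponential decay of $e_n$}

The logarithmic capacity of a compact set $E$ is defined by
\[
\log\capa(E)=\sup_\nu\iint\log|z-t|\dd\nu(z)\dd\nu(t),
\]
where $\nu$ ranges over the probability measures on $E$.

\begin{theorem}\label{thm:cap}
Let $\rho$ be a probability measure on $\bT$, and let $n\ge1$.

\smallskip\noindent{\bf (A)} If $e_n(\rho)\le e^{-\Omega}$, then some union $E$
of at most $n$ closed arcs satisfies $\capa(E)\le e^{-\Omega/(2n)}$ and
$\rho(\bT\setminus E)\le e^{-\Omega}$.

\smallskip\noindent{\bf (B)} If $\Omega\ge10n$, and some union $E$ of at most
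$n$ closed arcs satisfies $\capa(E)\le e^{-\Omega/n}$ and
$\rho(\bT\setminus E)\le e^{-\Omega}$, then $e_{2n}(\rho)\le e^{-\Omega/4}$.
\end{theorem}

This is~\cite[Theorem~9]{BKS2}, the source of the criterion for
super-exponential decay in~\cite[Theorem~10]{BKS2}. The constants obtained
there, for $n\ge14$, are $80$ and $28$ in place of $10$ and $2$. The difficulty
lies in~(B), whose original proof discretizes the equilibrium measure of $E$
using an explicit formula for its density. We maximize a quadratic form over a
simplex instead.

\subsection{Proof of (A)}

We recall the argument of~\cite{BKS2} for completeness. Let $Q$ attain the
minimum defining $e_n(\rho)$, and let
$E=\{t\in\bT\colon|Q(t)|^2\le e^{-\Omega}\}$. Chebyshev's inequality gives
$\rho(\bT\setminus E)\le e^{-\Omega}$. The trigonometric polynomial
$|Q|^2-e^{-\Omega}$ either vanishes identically or has at most $2n$ zeros,
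counted with multiplicity, so $E$ consists of at most $n$ arcs. Finally,
$\capa(E)^n\le\max_E|Q|$ for every compact set $E$ and every monic $Q$ of
degree $n$, see~\cite[Theorem~5.5.4]{Ran}. \hfill$\Box$

\subsection{Proof of (B)}

The following lemma replaces~\cite[Lemma~12]{BKS2}.

\begin{lemma}\label{lem:poly}
If $E\subset\bT$ is a union of at most $n$ closed arcs, then there is a monic
polynomial $P$ of degree at most $2n$, with all zeros on $\bT$, such that
$|P|\le\bigl(e^6\capa(E)\bigr)^n$ on $E$.
\end{lemma}

To deduce (B), note that $|P|\le4^n$ on $\bT$, and multiply $P$ by a power of
$z$ to make its degree $2n$. For $\Omega\ge10n$ we get
\[
e_{2n}(\rho)^2\le e^{12n-2\Omega}+16^ne^{-\Omega}
\le(e^{-3n}+e^{-2n})\,e^{-\Omega/2}\le e^{-\Omega/2},
\]
which is (B). \hfill$\Box$

\subsection{Proof of Lemma~\ref{lem:poly}}

We first check that, for every arc $I$ of length $\ell>0$,
\begin{equation}\label{eq:mean}
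\log|\zeta-t|\le\int\log|z-t|\dd m_I(z)+\tfrac52,
\qquad\zeta\in I,\ t\in\bT.
\end{equation}
For $z\in I$, let $d$ be the distance from $z$ to $t$ along $\bT$. Then
\[
\frac{|\zeta-t|}{|z-t|}\le1+\frac{\ell}{|z-t|}\le1+\frac{\pi\ell}{2d}\,.
\]
The logarithm of the right-hand side decreases in $d$. So its mean over $I$ is
largest when $t$ is the midpoint of $I$, and then it equals
$\int_0^1\log(1+\pi/y)\dd y\le1+\log(1+\pi)<\frac52$. This
proves~\eqref{eq:mean}.

Let $I_1,\ldots,I_p$ be the arcs that form $E$, and assume for the moment that
they have positive length. Put
\[
M_{jk}=\iint\log|z-t|\dd m_{I_j}(z)\dd m_{I_k}(t).
\]
Let $x$ maximize $\langle Mx,x\rangle$ over the simplex $x_j\ge0$,
$\sum_jx_j=1$. The derivative of this form at $x$ towards the $k$-th vertex is
non-positive (this is the variational step in the usual proof of Frostman's
theorem). Hence, for every $k$,
\[
\sum_jM_{jk}x_j\le\langle Mx,x\rangle\le\log\capa(E),
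\]
where the second inequality is the definition of capacity applied to
$\nu=\sum_jx_jm_{I_j}$.

Pick any points $z_j\in I_j$. Using~\eqref{eq:mean} once in each variable, we
get $\log|\zeta-z_j|\le M_{jk}+5$ for $\zeta\in I_k$. Consequently,
\[
\prod_j|\zeta-z_j|^{x_j}\le e^5\capa(E),\qquad\zeta\in E.
\]
Now set $P(z)=\prod_j(z-z_j)^{\lceil nx_j\rceil}$. Rounding up an exponent adds
at most $1$ to the degree and multiplies the modulus on $\bT$ by at most $2$.
Thus $\deg P\le n+p\le2n$, and
$|P|\le2^p\bigl(e^5\capa(E)\bigr)^n\le\bigl(e^6\capa(E)\bigr)^n$ on $E$.

If some of the arcs are single points, we apply the construction to the
remaining arcs (taking $P=1$ if there are none), and then add a zero at each
of these points. Each such zero also costs $1$ in the degree and a factor $2$
in the modulus, so the same bounds hold. \hfill$\Box$

\end{document}
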